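\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof that euclidean Artin-Tits groups\\ are acylindrically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{CorollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\maketitle

\begin{abstract}
Calvez proved that irreducible Artin-Tits groups of euclidean type are acylindrically hyperbolic. We give a short proof which covers all types at once. From the McCammond-Sulway embedding into a Garside group, we obtain a path of length three which behaves like an edge of a tree with respect to normal forms. Counting translates of this path produces a hyperbolic graph, in fact a quasi-tree, on which acylindricity is checked directly from the definition.
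\end{abstract}

\section{Introduction}

Let $S$ be a finite set, with a label $m_{t,t'}=m_{t',t}\in\{2,3,\ldots,\infty\}$ for each pair of distinct elements. The associated \emph{Artin-Tits group} $A$ has generating set $S$ and one relation $tt't\cdots=t'tt'\cdots$, with $m_{t,t'}$ letters on each side, for each finite label. Adding the relations $t^2=1$ gives the \emph{Coxeter group} $W$. The \emph{Coxeter graph} joins $t$ to $t'$ when $m_{t,t'}\geqslant3$. One says that $A$ is \emph{irreducible of euclidean type} if this graph is connected and $W$ is an affine reflection group.

An isometric action of a group $G$ on a metric space is \emph{acylindrical} if to each $\epsilon>0$ correspond constants $R$ and $L$ with the following property: given two points at distance at least $R$, at most $L$ elements of $G$ move both by at most $\epsilon$. If $G$ is not virtually cyclic and has such an action, with unbounded orbits, on a geodesic hyperbolic space, then $G$ is \emph{acylindrically hyperbolic} \cite{Osin}.

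Irreducible Artin-Tits groups with at least two generators are expected to be acylindrically hyperbolic modulo their center \cite{Haettel}. Known cases include spherical type \cite{CalvezWiestAH}, dimension two \cite{Vaskou}, and groups with an infinite label \cite{KatoOguni} (see also \cite{OpenAI}). The euclidean case is due to Calvez \cite{Calvez}, and our purpose is to simplify its proof.

\begin{TheoremA}
Every irreducible Artin-Tits group of euclidean type is acylindrically hyperbolic.
\end{TheoremA}

To our knowledge, the proof in \cite{Calvez} is the only one that reaches all euclidean types. It starts from the theorem of McCammond and Sulway \cite{McCS} that $A$ embeds in a Garside group $\mathfrak C$ of infinite type. It then carries over to $\mathfrak C$ the hyperbolicity of the additional length graph \cite{CalvezWiestCurve} and the projection and contraction results of \cite{CalvezWiestAH}. A loxodromic WPD element is found using the finer structure of the simple elements of $\mathfrak C$, and Osin's criterion \cite[Theorem 1.2]{Osin} concludes. Type $\widetilde A_n$ is handled separately, through the acylindrical action of a mapping class group on a curve graph \cite{Bowditch}.

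We keep the McCammond-Sulway embedding and none of the subsequent steps. Besides that theorem, we only use the Garside normal form and classical facts on reflection groups. The new ingredient is Lemma \ref{L:Key}. It exhibits a path $B$ of length three such that, whenever one side of a triangle of normal forms contains $B$, one of the other two sides meets the middle edge of $B$. The lemma takes a few lines to prove, and hyperbolicity and acylindricity both follow from it by counting. To construct $B$, we only need a point of euclidean space that avoids finitely many hyperplanes.

Several ideas are borrowed. The coset graph of Section \ref{S:Garside} and its normal form paths go back to Bestvina \cite{Bestvina}. The usefulness of normal forms containing both an atom and the complement of an atom was shown by Calvez and Wiest \cite{CalvezWiestCurve,CalvezWiestAH}. Calvez \cite{Calvez} already uses the two halves of a bipartite Coxeter element, and translates along its axis to remove common divisors. Our graph and our counting arguments are modelled on the treatment of projection complexes by Bestvina, Bromberg, Fujiwara and Sisto \cite[Section 3]{BBFS}, although we use none of their results.

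Section \ref{S:Garside} proves the key lemma and builds the hyperbolic graph. Section \ref{S:Euclidean} contains what we need on euclidean Coxeter groups, and Section \ref{S:Loxodromic} makes the explicit choices in $A$. Theorem A is proved in Section \ref{S:Proofs}.

\section{Garside structure and the block graph}\label{S:Garside}

\begin{definition}[Garside group]
A \emph{Garside group} is a group $G$ with a generating submonoid $M$ and an element $\Delta\in M$ such that:
\begin{itemize}
\item[(1)] the factorizations of any given element of $M$ into non-trivial elements of $M$ have bounded length;
\item[(2)] the relation $h\preccurlyeq h'\Leftrightarrow h^{-1}h'\in M$ is a lattice order on $G$, with meet $\wedge$ and join $\vee$;
\item[(3)] $\Delta$ has the same left and right divisors in $M$, and they generate $M$.
\end{itemize}
The divisors of $\Delta$ are called \emph{simple}, and \emph{proper} if different from $1$ and $\Delta$. There may be infinitely many. An \emph{atom} is a non-trivial element of $M$ which is not a product of two non-trivial elements of $M$.
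\end{definition}

We write $\partial s=s^{-1}\Delta$ and $\tau(h)=\Delta^{-1}h\Delta$. The map $\partial$ permutes the proper simple elements, $\partial^2=\tau$, and $\tau$ restricts to an automorphism of $M$. Call $y\in M$ \emph{reduced} if $\Delta\not\preccurlyeq y$. We use the left normal form in the following shape; see \cite{DDGKM} and \cite[Section 2]{McCS}.

\begin{proposition}[Normal form]\label{P:NF}
Each coset $h\langle\Delta\rangle$ contains exactly one reduced element. Multiplication is a bijection from the set of sequences $(s_1,\ldots,s_k)$, $k\geqslant0$, of proper simple elements satisfying $\partial s_i\wedge s_{i+1}=1$ for all $i<k$, onto the set of reduced elements.
\end{proposition}

\begin{definition}[Normal paths]
Let $X$ be the graph on $G/\langle\Delta\rangle$, with base vertex $\ast=\langle\Delta\rangle$, in which $h\ast$ is joined to $hs\ast$ for all $h\in G$ and all proper simple $s$. Note that $hs^{-1}\ast=h(\partial s)\ast$. Every neighbor of $h\ast$ equals $hs\ast$ for a unique proper simple $s$, which we call its \emph{direction at $h$}. Replacing $h$ by $h\Delta$ changes all directions by $\tau$. A path in $X$ is \emph{normal} if, at each interior vertex, the directions of the previous and the next vertex have meet $1$.
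\end{definition}

Normality is preserved by the action of $G$, by reversal, and by passing to subpaths. Along a path with vertices $hs_1\cdots s_i\ast$, the two directions at $hs_1\cdots s_i$ are $\partial s_i$ and $s_{i+1}$. So Proposition \ref{P:NF} says that \emph{any two vertices $u,v$ are joined by exactly one normal path}, which we denote by $[u,v]$. In particular, normal paths are embedded, and if $p\in[u,v]$ then $[u,p]$ is an initial subpath of $[u,v]$.

For the rest of this section we are given simple elements $a,b,c,g$ such that:
\begin{itemize}
\item[(H1)] $\Delta=bg=ca$, where $b$ and $g$ are proper and $a$ is an atom;
\item[(H2)] $c$ shares no non-trivial left divisor and no non-trivial right divisor with $b$, nor with $g$.
\end{itemize}
Since $\Delta=bg$ is not an atom, $a$ and $c$ are proper too. We claim that
\begin{equation}\label{E:Join}
a\vee g=a\vee\partial g=\Delta .
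\end{equation}
Indeed, $\partial(a\vee g)$ is a right divisor of both $\partial a=\tau(c)$ and $\partial g=\tau(b)$, so it is trivial by (H2). Likewise, $\partial(a\vee\partial g)$ is a right divisor of both $\tau(c)$ and $\tau(g)$. As $a$ is an atom and $g$ is proper, \eqref{E:Join} also gives $a\wedge g=a\wedge\partial g=1$. Hence the path
$$B=(a\ast,\ \ast,\ g\ast,\ ga\ast)$$
is normal.

\begin{lemma}[Key lemma]\label{L:Key}
Suppose that $[u,v]$ traverses $B$ in the order written. Then every vertex $z$ satisfies $\ast\in[u,z]$ or $g\ast\in[z,v]$.
\end{lemma}

\begin{proof}
Let $y$ be the reduced element of the coset $z$. Suppose first that $a\not\preccurlyeq y$. Either $z=\ast$, or the direction in which $[\ast,z]$ leaves $\ast$ is a left divisor of $y$, and so has trivial meet with the atom $a$. Thus $[u,\ast]$ followed by $[\ast,z]$ is normal, and $\ast\in[u,z]$.

Suppose now that $a\preccurlyeq y$. By \eqref{E:Join} we have $g\not\preccurlyeq y$, so the element $y'=g^{-1}y\Delta=(\partial g)\tau(y)$ of $M$ is reduced. Since $\partial g\preccurlyeq y'$, \eqref{E:Join} gives $a\not\preccurlyeq y'$. Now $y'$ represents $g^{-1}z$, and the direction of $ga\ast$ at $g$ is $a$. As in the first case, $[v,g\ast]$ followed by $[g\ast,z]$ is normal, and $g\ast\in[z,v]$.
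\end{proof}

\begin{definition}[Block graph]
A \emph{block} is a $G$-translate of $B$, regarded as an unoriented path. The \emph{blocks of} $[u,v]$ are those which are subpaths of it; they may overlap. Let $N(u,v)$ be their number. The \emph{block graph} $Y$ has the same vertices as $X$, and distinct vertices $u,v$ are adjacent in $Y$ when $N(u,v)=0$. It contains $X$, and $G$ acts on it by automorphisms. We write $d$ for its path metric.
\end{definition}

\begin{lemma}[Counting blocks]\label{L:Count}
Let $u,v,z$ be vertices.
\begin{itemize}
\item[(i)] With at most $4$ exceptions, every block of $[u,v]$ is a block of $[u,z]$ or of $[z,v]$.
\item[(ii)] $d(u,v)-1\leqslant N(u,v)\leqslant 4d(u,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $[u,v]=(p_0,\ldots,p_k)$. Let $i$ be the largest index with $p_i\in[u,z]$, and $j$ the smallest index with $p_j\in[z,v]$. A block $(p_{l-1},p_l,p_{l+1},p_{l+2})$ lies in $[u,z]$ if $l\leqslant i-2$, and in $[z,v]$ if $l\geqslant j+1$. Lemma \ref{L:Key}, after translating and possibly exchanging $u$ and $v$, gives $l\leqslant i$ or $l+1\geqslant j$. So an exception has $l\in\{i-1,i,j-1,j\}$.

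(ii) Cutting $[u,v]$ at the second vertex of each of its blocks leaves at most $N(u,v)+1$ pieces, none of which contains a block. This is the first inequality. The second follows by induction on $d(u,v)$, because (i) gives $N(u,v)\leqslant N(u,z)+4$ when $z$ is adjacent to $v$ in $Y$.
\end{proof}

\begin{theorem}[Hyperbolicity]\label{T:Hyperbolic}
The graph $Y$ is hyperbolic.
\end{theorem}

\begin{proof}
We first show that any path $u=z_0,\ldots,z_k=v$ in $Y$ passes within distance $5$ of every vertex $p$ of $[u,v]$. Take $i$ minimal with $p\in[u,z_i]$. If $i=0$, then $p=z_0$. Otherwise $p\notin[u,z_{i-1}]$. No vertex $q$ of $[p,z_i]$ can then lie on $[u,z_{i-1}]$, since $p\in[u,q]$. Moreover $[z_{i-1},z_i]$ has no block. So all blocks of $[p,z_i]$ are exceptions in Lemma \ref{L:Count}(i), applied to $u,z_i,z_{i-1}$. Hence $N(p,z_i)\leqslant4$ and $d(p,z_i)\leqslant5$.

Now let $\sigma$ be a geodesic of $Y$ from $u$ to $v$. For each vertex of $[u,v]$, choose a vertex of $\sigma$ within distance $5$ of it, taking $u$ and $v$ themselves at the ends. Consecutive choices are at most $11$ apart, so each vertex of $\sigma$ is within $5$ of a chosen vertex, hence within $10$ of $[u,v]$. It is therefore within $15$ of every path from $u$ to $v$. In particular, geodesic triangles are uniformly slim.
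\end{proof}

We have in fact verified Manning's bottleneck property \cite{Manning}, so $Y$ is a quasi-tree. This will not be needed.

\section{Euclidean Coxeter groups}\label{S:Euclidean}

\subsection{Euclidean isometries}

Let $\mathbb E$ be a euclidean space of dimension $n\geqslant1$. The \emph{mirror} of a reflection is its fixed hyperplane, and a \emph{root} is a non-zero normal vector to the mirror. The following observation is classical; compare \cite{Carter}.

\begin{lemma}[Independent roots]\label{L:Roots}
Let $f$ be a product of reflections whose roots are linearly independent. Then $\Fix(f)$ is the intersection of their mirrors, and the linear part of $f$ fixes exactly the vectors orthogonal to all the roots.
\end{lemma}

\begin{proof}
Apply the reflections to a point one after the other. Each step adds a multiple of the corresponding root, so the total displacement vanishes only if every step does. The same argument applies to the linear parts.
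\end{proof}

\subsection{Coxeter elements}

From now on $A$ is irreducible of euclidean type. Its Coxeter group $W$ acts on $\mathbb E$, with $S$ acting as the reflections in the $n+1$ facets of a simplex. Let $\alpha_t$ be the inward unit root of $t\in S$. We use the following standard facts \cite{Bourbaki,Humphreys}.
\begin{itemize}
\item Any $n$ of the $\alpha_t$ are independent, and $\langle\alpha_t,\alpha_{t'}\rangle=-\cos(\pi/m_{t,t'})$ for $t\neq t'$.
\item The linear parts of the elements of $W$ form a finite group.
\item If $I\subsetneq S$, the pointwise stabilizer in $W$ of the intersection of the mirrors of $I$ is $\langle I\rangle$.
\item The Coxeter graph is a tree, or a cycle with all labels equal to $3$.
\end{itemize}
A product of all the elements of $S$, in any order, is called a \emph{Coxeter element} of $W$. It has infinite order \cite{Howlett}.

\begin{definition}[Choice of a Coxeter element]\label{D:Coxeter}
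Color $S$ blue and green as follows. If the Coxeter graph is not an odd cycle, give adjacent vertices different colors, and let $t_0$ be any blue vertex. If it is an odd cycle, take consecutive vertices $t_0,t_1,t_2$, and color the graph so that $t_1$ and $t_2$ are green and every other edge has ends of different colors; then $t_0$ is blue.

Let $b\in A$ be the product of the blue generators, starting with $t_0$. Let $g\in A$ be the product of the green generators, starting with $t_1$ in the case of an odd cycle. Let $w\in W$ be the image of $bg$, and let $W_b,W_g\leqslant W$ be generated by the blue and by the green reflections, respectively.
\end{definition}

Let $e$ be the order of the linear part of $w$. Then $w^e$ is the translation by a vector $\gamma\neq0$. Since $w$ commutes with this translation, its linear part fixes $\gamma$.

\begin{lemma}[Transverse mirrors]\label{L:Vertical}
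We have $\langle\alpha_t,\gamma\rangle\neq0$ for every $t\in S$, except possibly for $t=t_1$ in the case of an odd cycle.
\end{lemma}

\begin{proof}
Such a generator $t$ can be moved to one end of the word $bg$ by commutations. So $tw$ or $wt$ is a product of the other $n$ reflections in $S$, and by Lemma \ref{L:Roots} its linear part does not fix $\gamma$. Therefore the linear part of $t$ does not fix $\gamma$.
\end{proof}

\subsection{Garside structure}

McCammond and Sulway enlarge the set of reflections of $W$ by certain translations, and they assign positive weights to all these isometries. The group $\mathfrak C$ is generated by the isometries that occur in factorizations of $w$ of least total weight. Its relations are those visible among these factorizations, so they respect the weights and hold in $\Isom(\mathbb E)$. We only need the following part of their results, which apply to every Coxeter element in every irreducible euclidean type.

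\begin{theorem}[{\cite[Theorems A, B and C]{McCS}}]\label{T:McCS}
There exist a Garside group $(\mathfrak C,M,\Delta)$ and homomorphisms $\pi\colon\mathfrak C\to\Isom(\mathbb E)$ and $\rho\colon\mathfrak C\to\mathbb R$ such that:
\begin{itemize}
\item[(i)] $M$ is generated by a set $\mathcal G$ such that, for each $r\in\mathcal G$, either $\pi(r)$ is a reflection of $W$ and $\rho(r)=1$, or $\pi(r)$ is a translation and $\rho(r)>0$;
\item[(ii)] $A$ is a subgroup of $\mathfrak C$, with $S\subset\mathcal G$ and $\Delta=bg$, and $\pi$ restricts to the natural map $A\to W$.
\end{itemize}
\end{theorem}

\begin{lemma}[Divisors]\label{L:Divisors}
Let $y$ be conjugate, by a power of $\Delta$, to a product of $k\leqslant n$ distinct elements of $S$. Suppose that $y=r_1\cdots r_l$ with all $r_i\in\mathcal G$. Then $l=k$, and each $\pi(r_i)$ is a reflection of $W$ whose mirror contains $\Fix(\pi(y))$.
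\end{lemma}

\begin{proof}
Let $k'$ be the number of reflections among the $\pi(r_i)$. Since $\rho(y)=k$, we have $k'\leqslant k$, with equality only if there is no translation. By Lemma \ref{L:Roots}, the vectors fixed by the linear part of $\pi(y)$ form a subspace of codimension $k$. This subspace contains every vector orthogonal to the roots of our $k'$ reflections, so these roots span a space of dimension at least $k$. Hence $l=k'=k$ and the roots are independent. Apply Lemma \ref{L:Roots} once more.
\end{proof}

\section{The loxodromic element}\label{S:Loxodromic}

Let $\theta$ be the vertex of the simplex opposite the facet of $t_0$. It is fixed by all the other reflections in $S$.

\begin{lemma}\label{L:Point}
For some $j\in\mathbb Z$, the point $w^j\theta$ lies on the mirror of no reflection of $W_b$ or of $W_g$.
\end{lemma}

\begin{proof}
The reflections in question are those of $S$, together with $t_1t_2t_1$ in the case of an odd cycle. Put $\eta=w\theta=t_0\theta$. We check that none of their mirrors contains the line $\eta+\mathbb R\gamma$.

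By Lemma \ref{L:Vertical}, only $t_1$ and $t_1t_2t_1$, in the case of an odd cycle, need attention. Their mirrors contain $\theta$, and their roots $\alpha_{t_1}$ and $\alpha_{t_1}+\alpha_{t_2}$ have negative scalar product with $\alpha_{t_0}$. As $\eta-\theta$ is a non-zero multiple of $\alpha_{t_0}$, these two mirrors miss $\eta$.

Each of the finitely many mirrors thus meets the line at most once. So they all miss $\eta+k\gamma=w^{ek+1}\theta$ for some integer $k$.
\end{proof}

\begin{definition}
With $j$ as in Lemma \ref{L:Point}, define the following elements of $A$:
$$c=\Delta^{j}(t_0^{-1}\Delta)\Delta^{-j},\qquad a=\Delta^{j-1}t_0\Delta^{1-j},\qquad x=cgc^{-1}b^{-1}.$$
\end{definition}

\begin{proposition}\label{P:Hypotheses}
The elements $a,b,c,g$ of $\mathfrak C$ satisfy {\rm(H1)} and {\rm(H2)}. Moreover, $a$ commutes with no non-trivial power of $\Delta$.
\end{proposition}

\begin{proof}
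The element $t_0^{-1}\Delta$ is a product of the $n$ generators other than $t_0$. So all four elements lie in $M$, and Lemma \ref{L:Divisors} applies to each of them. They have positive weight and $bg=ca=\Delta$, so they are proper simple elements. The case $k=1$ of the lemma shows that $a$ is an atom. This proves (H1).

Suppose that $c$ shares a non-trivial left or right divisor with $g$. Then some $r\in\mathcal G$ occurs in a factorization of $c$ and in a factorization of $g$. By Lemma \ref{L:Divisors}, $\pi(r)$ is a reflection of $W$ fixing $\Fix(\pi(g))$ pointwise. This set is the intersection of the green mirrors, so $\pi(r)\in W_g$. By Lemma \ref{L:Divisors} again, the mirror of $\pi(r)$ contains $w^j\theta\in\Fix(\pi(c))$. This contradicts Lemma \ref{L:Point}. The same argument applies to $b$, which proves (H2).

Finally, if $\Delta^i$ commutes with $a$, then it commutes with $t_0$. The translation $w^{ei}$ by $i\gamma$ then preserves the mirror of $t_0$, and Lemma \ref{L:Vertical} forces $i=0$.
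\end{proof}

\section{Proof of Theorem A}\label{S:Proofs}

Let $Y$ be the block graph of $\mathfrak C$ associated with $a,b,c,g$.

\subsection{Loxodromic}

\begin{theorem}\label{T:Loxodromic}
We have $d(\ast,x^k\ast)\geqslant k/4$ for every $k\geqslant1$.
\end{theorem}

\begin{proof}
Consider the path
$$\ast,\quad c\ast,\quad cg\ast,\quad cgc^{-1}\ast,\quad x\ast,\quad xc\ast .$$
Since $c^{-1}\ast=a\ast$, its first four vertices form the block $cB$. The two directions at $cgc^{-1}$ are $c$ and $\partial b=g$, and those at $x$ are $b$ and $c$. By (H2), the path is normal. Its last edge is the $x$-translate of its first, so its translates by the powers of $x$ fit together into a normal path. Therefore $[\ast,x^k\ast]$ contains the $k$ blocks $x^icB$, $0\leqslant i<k$. Now use Lemma \ref{L:Count}(ii).
\end{proof}

\subsection{Acylindrical}

\begin{theorem}\label{T:Acylindrical}
The action of $\mathfrak C$ on $Y$ is acylindrical.
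\end{theorem}

\begin{proof}
An element fixing both $\ast$ and $a\ast$ is a power of $\Delta$ that commutes with $a$, so it is trivial by Proposition \ref{P:Hypotheses}. Hence at most two elements of $\mathfrak C$ carry a given block onto another given block, one for each orientation.

It is enough to test acylindricity on vertices. Fix an integer $\epsilon\geqslant1$, put $K=8\epsilon+8$, and let $d(u,v)\geqslant K+2$. Then $[u,v]$ has at least $K+1$ blocks, which we order starting from $u$. Suppose that $h$ moves both $u$ and $v$ by at most $\epsilon$, so that $N(u,hu)\leqslant4\epsilon$ and $N(hv,v)\leqslant4\epsilon$. Apply Lemma \ref{L:Count}(i) to $u,v,hu$ and then to $hu,v,hv$. We find that all but at most $K$ blocks of $[u,v]$ are blocks of $[hu,hv]=h[u,v]$. Thus $\beta=h\beta'$ for two blocks $\beta,\beta'$ of $[u,v]$, where $\beta$ is among the first $K+1$.

Let $p$ be the first vertex of $\beta$ along $[u,v]$. Then $N(u,p)\leqslant K$, so
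$$N(u,h^{-1}p)=N(hu,p)\leqslant N(hu,u)+N(u,p)+4\leqslant2K.$$
Since $h^{-1}p$ is a vertex of $\beta'$, all but at most two of the blocks preceding $\beta'$ lie in $[u,h^{-1}p]$. So $\beta'$ is among the first $2K+3$ blocks of $[u,v]$. This leaves at most $2(K+1)(2K+3)$ possibilities for $h$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The graph $Y$ is hyperbolic by Theorem \ref{T:Hyperbolic}. The subgroup $A$ of $\mathfrak C$ acts on it acylindrically by Theorem \ref{T:Acylindrical}, and with unbounded orbits by Theorem \ref{T:Loxodromic}, since $x\in A$. Finally, $\Delta\in A$ has infinite order and fixes $\ast$. If $A$ were virtually cyclic, then $\langle\Delta\rangle$ would have finite index in $A$, and the $A$-orbit of $\ast$ would be finite. So $A$ is not virtually cyclic.
\end{proof}

The last argument applies to every subgroup of $\mathfrak C$ containing $\Delta$ and $x$. In particular we recover \cite[Corollary B]{Calvez}, here for the Coxeter element of Definition \ref{D:Coxeter}.

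\begin{CorollaryB}
The McCammond-Sulway group $\mathfrak C$ is acylindrically hyperbolic.
\end{CorollaryB}

\begin{thebibliography}{99}

\bibitem{Bestvina} M. Bestvina, {\it Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. 3 (1999), 269--302.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, {\it Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019), 1--32.

\bibitem{Bourbaki} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{Bowditch} B. Bowditch, {\it Tight geodesics in the curve complex}, Invent. Math. 171 (2008), 281--300.

\bibitem{Calvez} M. Calvez, {\it Euclidean Artin-Tits groups are acylindrically hyperbolic}, Groups Geom. Dyn. 16 (2022); arXiv:2010.13145.

\bibitem{CalvezWiestCurve} M. Calvez, B. Wiest, {\it Curve graphs and Garside groups}, Geom. Dedicata 188 (2017), 195--213.

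\bibitem{CalvezWiestAH} M. Calvez, B. Wiest, {\it Acylindrical hyperbolicity and Artin-Tits groups of spherical type}, Geom. Dedicata 191 (2017), 199--215.

\bibitem{Carter} R. W. Carter, {\it Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem{DDGKM} P. Dehornoy, F. Digne, E. Godelle, D. Krammer, J. Michel, {\it Foundations of Garside Theory}, EMS Tracts in Mathematics 22, European Mathematical Society, 2015.

\bibitem{Haettel} T. Haettel, {\it XXL type Artin groups are CAT(0) and acylindrically hyperbolic}, arXiv:1905.11032.

\bibitem{Howlett} R. B. Howlett, {\it Coxeter groups and $M$-matrices}, Bull. London Math. Soc. 14 (1982), 137--141.

\bibitem{Humphreys} J. E. Humphreys, {\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KatoOguni} M. Kato, S. Oguni, {\it Acylindrical hyperbolicity and the centers of Artin groups that are not free of infinity}, arXiv:2406.09432.

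\bibitem{Manning} J. F. Manning, {\it Geometry of pseudocharacters}, Geom. Topol. 9 (2005), 1147--1185.

\bibitem{McCS} J. McCammond, R. Sulway, {\it Artin groups of euclidean type}, Invent. Math. 210 (2017), 231--282.

\bibitem{OpenAI} OpenAI, {\it Parabolic intersections in Artin groups}, preprint, 2026, github.com/openai/math.

\bibitem{Osin} D. Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Vaskou} N. Vaskou, {\it Acylindrical hyperbolicity for Artin groups of dimension 2}, arXiv:2007.16169.

\end{thebibliography}
\end{document}
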